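\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\upharpoonright}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Open Colorings in Generalized Baire Spaces]{The Open Coloring Axiom and Baumgartner's Axiom Fail in Generalized Baire Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in $\ZFC$ that the Open Coloring Axiom and Baumgartner's axiom are false for the generalized reals of every uncountable cardinal $\kappa=\kappa^{<\kappa}$. More precisely, some subset of ${}^\kappa\kappa$ of size $\kappa^+$ has a continuous coloring of its pairs which takes all of $\kappa$ many colors on each subset of size $\kappa^+$. Moreover, the lexicographic order on ${}^\kappa 2$ has an entangled suborder of size $\kappa^+$. No assumption on $2^\kappa$ is needed.
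\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of uncountable sets of reals rests on two principles, due to Baumgartner and to Todorcevic.

\begin{thm}\cite{Ba73,To89}\label{classical}
Each of the following is consistent with $\ZFC$.
\begin{enumerate}
\item Any two $\aleph_1$-dense sets of reals are order isomorphic.
\item Every open graph on a set of reals is countably chromatic or has an uncountable complete subgraph.
\end{enumerate}
\end{thm}

These are \emph{Baumgartner's axiom} and the \emph{Open Coloring Axiom}. An earlier form of the second principle, for continuous colorings, was introduced by Abraham, Rubin and Shelah \cite{ARS}.

Both statements make sense for an uncountable cardinal $\kappa=\kappa^{<\kappa}$ in place of $\omega$. The spaces ${}^\kappa\kappa$ and ${}^\kappa2$ carry the topology in which a basic open set consists of all extensions of a sequence of length less than $\kappa$. A subset of either space is \emph{$\kappa^+$-dense} if it has exactly $\kappa^+$ points in each basic open set. Consider the following assertions.
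\begin{itemize}
\item $\OCA({}^\kappa\kappa)$: if $G$ is an open graph on a set $X\subset{}^\kappa\kappa$, then $X$ is a union of $\kappa$ many independent sets or $G$ has a complete subgraph of size $\kappa^+$.
\item $\BA({}^\kappa2)$: any two $\kappa^+$-dense subsets of ${}^\kappa2$ without eventually constant elements are isomorphic in the lexicographic order.
\end{itemize}
Schlicht and Szir\'aki \cite{SS} proved that, after an inaccessible cardinal is collapsed to $\kappa^+$, the first assertion holds for all $X$ which are definable from a $\kappa$-sequence of ordinals. Whether it can hold for all $X$ was left open; see \cite{Sz,SS}. To our knowledge the consistency of the second assertion was not decided either. It should not be confused with Baumgartner's problem on $\aleph_2$-dense sets of ordinary reals, for which see \cite{Kr}.

Two kinds of counterexamples come close. The diagonal constructions of Bonnet and Shelah \cite{BS} and of Todorcevic \cite{To85} adapt to refute both assertions when $\mathrm{cf}(2^\kappa)=\kappa^+$. This also happens for $\kappa=\omega$, so it is no obstacle to consistency. The strong colorings of $[\kappa^+]^2$ found by Todorcevic \cite{To87} and Shelah \cite{Sh94,Sh97} exist in $\ZFC$, but these results give no continuity with respect to a topology of weight $\kappa$. We obtain continuity with no hypothesis on $2^\kappa$.

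\begin{thm}\label{main}
Assume $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$.
\begin{enumerate}
\item There are $X\subset{}^\kappa\kappa$ of size $\kappa^+$ and a continuous $c:[X]^2\to\kappa$ with the following property. For every $n$-family $\mathcal A$ in $X$ and every $v\in{}^n\kappa$ there are distinct $a,a'\in\mathcal A$ such that $c(a(k),a'(k))=v(k)$ for all $k<n$.
\item The lexicographic order on ${}^\kappa2$ has an entangled suborder of size $\kappa^+$.
\end{enumerate}
\end{thm}

Here $n$ ranges over the positive integers, and an \emph{$n$-family} in $X$ is a collection of $\kappa^+$ many one to one $n$-tuples from $X$ with pairwise disjoint ranges. The set of colors is discrete, so continuous means locally constant. Following \cite{AS}, a linear order $L$ of size $\kappa^+$ is \emph{entangled} if for every $n$-family $\mathcal A$ in $L$ and every $v\in{}^n2$ there are distinct $a,a'\in\mathcal A$ such that, for all $k<n$, $a(k)<a'(k)$ iff $v(k)=0$.

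\begin{cor}\label{axioms}
For every uncountable $\kappa=\kappa^{<\kappa}$, both $\OCA({}^\kappa\kappa)$ and $\BA({}^\kappa2)$ are false. In fact there are $2^{\kappa^+}$ many $\kappa^+$-dense subsets of ${}^\kappa2$ without eventually constant elements, none of which order embeds into another.
\end{cor}

One step of our proof parallels the way Lamei Ramandi \cite{LR} makes a Kurepa tree club isomorphic to its everywhere Kurepa subtrees. He takes an isomorphism $h:M\to N$ between countable elementary submodels and compares all branches $b\in M$ with their images $h(b)$ simultaneously. The two branches agree up to $M\cap\omega_1$. Since the tree isomorphism is only required on a club, the levels where they split can be skipped. This verifies a variant of Shelah's isomorphism condition \cite[Chapter VIII]{Sh98}, and counting isomorphism types of models then gives the chain condition.

We use a similar count and a similar simultaneous comparison, and we define our coloring on the levels which would be skipped. The tree is built so that the level where $b_\beta$ splits from $b_{h(\beta)}$, suitably measured, is a non-increasing function of $\beta\in M$. So all large $\beta\in M$ split from their images at one level, and the splitting can be traced to one ordinal $\xi$. The pair $\{b_\beta,b_{h(\beta)}\}$ is then colored according to the walk from $\beta$ to $\xi$. The difficulty is that $\xi$ need not belong to $M$, while $\beta$ has to be found in $M$.

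Section \ref{walks} deals with this difficulty, by finding colorings for which countably many choices of $\beta$ serve a whole interval of ordinals $\xi$. Walks, and the idea of reading a color from a point of the walk, are due to Todorcevic \cite{To87}. Rotations of the circle were used for a related purpose by Moore \cite{Mo}. In Section \ref{tree} we build the tree and prove Theorem \ref{main} and Corollary \ref{axioms}. Section \ref{remarks} shows that the forcing of \cite{LR} does give a club version of Baumgartner's axiom.

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. In particular $\kappa$ is regular and $2^{\aleph_0}\le\kappa$. We let $S$ be the set of ordinals below $\kappa^+$ of cofinality $\kappa$, and we fix $d:\kappa^+\to\kappa$ such that $S\cap d^{-1}\{j\}$ is stationary for all $j<\kappa$. A \emph{translate} of $P\subset\omega$ is a set $m+P=\{m+r:r\in P\}$ with $m\in\omega$. We write $P\preceq R$ if $R$ contains a translate of $P$. This relation is transitive.

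\section{Walks, Profiles and Thin Sets}\label{walks}

For each limit $\beta<\kappa^+$ fix a club $C_\beta\subset\beta$ of order type at most $\kappa$, and let $C_{\alpha+1}=\{\alpha\}$. For $\xi\le\beta$, the \emph{walk} from $\beta$ to $\xi$ is the sequence $\beta=\beta_0>\dots>\beta_n=\xi$ given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\xi)$. Put
\[
\rho_2(\xi,\beta)=n,\qquad w(\xi,\beta)=\langle d(\beta_i):i<n\rangle .
\]
Observe that $\rho_2(\xi,\beta_i)=n-i$. We need only the following standard property of walks.

\begin{fact}\label{pass}
If $\delta\in S$ and $\delta<\beta<\kappa^+$, there is $\lambda(\delta,\beta)<\delta$ such that for all $\xi\in(\lambda(\delta,\beta),\delta]$ the walk from $\beta$ to $\xi$ begins with the walk from $\beta$ to $\delta$. For such $\xi$ we have $\rho_2(\xi,\beta)=\rho_2(\xi,\delta)+\rho_2(\delta,\beta)$.
\end{fact}

\begin{proof}
Let $\beta_0>\dots>\beta_n$ be the walk from $\beta$ to $\delta$. For $i<n$, $C_{\beta_i}\cap\delta$ is a proper initial segment of $C_{\beta_i}$. So it has size less than $\kappa$ and is bounded in $\delta$. Any common bound below $\delta$ for these sets works.
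\end{proof}

\begin{defn}
For an unbounded $Z\subset\kappa^+$ and $\xi<\kappa^+$ let
\[
R_\xi(Z)=\{\rho_2(\xi,\beta):\beta\in Z,\ \beta>\xi\}.
\]
A set $R\subset\omega$ is a \emph{profile of $Z$} if $R_\delta(Z)=R$ for stationarily many $\delta\in S$. It is a \emph{profile} if it is a profile of some unbounded set.
\end{defn}

Profiles are nonempty, and every unbounded set has one because $2^{\aleph_0}\le\kappa$.

\begin{lem}\label{uniform}
Assume $R$ is a profile of $Z$. There is $\lambda<\kappa^+$ such that for every $\varepsilon<\kappa^+$ there is a countable $F\subset Z\setminus(\varepsilon+1)$ with the following property: for all $\xi\in(\lambda,\varepsilon]$, the set $\{\rho_2(\xi,\beta):\beta\in F\}$ is a translate of $R$. In particular $R\preceq R_\xi(Z)$ for all $\xi>\lambda$.
\end{lem}

\begin{proof}
For each $\delta\in S$ with $R_\delta(Z)=R$, choose a countable $F_\delta\subset Z\setminus(\delta+1)$ such that $\{\rho_2(\delta,\beta):\beta\in F_\delta\}=R$. Since $\delta$ has uncountable cofinality, $\sup\{\lambda(\delta,\beta):\beta\in F_\delta\}<\delta$. By the pressing down lemma this supremum has a constant value $\lambda$ on a stationary set $W$. Given $\varepsilon$, take $\delta\in W$ above $\varepsilon$ and let $F=F_\delta$. For $\xi\in(\lambda,\varepsilon]$, Fact \ref{pass} shows that $\{\rho_2(\xi,\beta):\beta\in F\}=\rho_2(\xi,\delta)+R$. For the last assertion take $\varepsilon=\xi$.
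\end{proof}

\begin{lem}\label{directed}
Assume $|I|<\kappa$ and $R_i$ is a profile for each $i\in I$. Then there is a profile $R$ such that $1+R\preceq R_i$ for all $i\in I$. Consequently all profiles are infinite.
\end{lem}

\begin{proof}
Let $R_i$ be a profile of $Z_i$. For $\delta\in S$ and $i\in I$ pick $\beta_{i,\delta}\in Z_i$ above $\delta$. Then $\sup_{i\in I}\lambda(\delta,\beta_{i,\delta})<\delta$, and there are at most $\kappa$ functions from $I$ to $\omega$. So there are a stationary $Z\subset S$, an ordinal $\lambda<\kappa^+$ and integers $l_i\ge1$ such that
\[
\lambda(\delta,\beta_{i,\delta})\le\lambda\quad\text{and}\quad\rho_2(\delta,\beta_{i,\delta})=l_i\qquad(\delta\in Z,\ i\in I).
\]
By Fact \ref{pass}, $l_i+R_\xi(Z)\subset R_\xi(Z_i)$ for all $\xi>\lambda$. Let $R$ be a profile of $Z$. By Lemma \ref{uniform}, $1+R\preceq R_\xi(Z_i)$ for all large $\xi$. Since $R_\xi(Z_i)=R_i$ for unboundedly many $\xi$, we get $1+R\preceq R_i$.

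It follows by induction on $n$ that every profile has an element which is at least $n$.
\end{proof}

\begin{defn}
A set $A\subset\omega$ is \emph{thin} if for every $l\in\omega$, all but finitely many $n\in A$ satisfy $A\cap(n,n+l]=\emptyset$. We say $A$ \emph{catches} $R$ if $A$ has infinite intersection with every translate of $R$.
\end{defn}

If $A$ catches $R$ and $R\preceq R'$, then $A$ catches $R'$.

\begin{lem}\label{thin}
There is a sequence $\langle A_\gamma:\gamma<\kappa\rangle$ of thin sets such that every profile is caught by $A_\gamma$ for all large enough $\gamma<\kappa$.
\end{lem}

\begin{proof}
For each finite $P\subset\omega$ choose, if there is one, a profile $R_P$ with $P\not\preceq R_P$. By Lemma \ref{directed} there is a profile $R^*$ with $R^*\preceq R_P$ for all these $P$. If $P\subset R^*$ is finite then $R_P$ cannot have been defined. Hence $P\preceq R$ for every finite $P\subset R^*$ and every profile $R$.

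Since $R^*$ is infinite, for each nonempty open arc $J$ of the circle $\mathbb R/\mathbb Z$ the set of $\vartheta$ with $r\vartheta\in J$ for some $r\in R^*$ is open and dense. By the Baire category theorem there is $\vartheta$ such that $\{r\vartheta:r\in R^*\}$ is dense in the circle. Such a $\vartheta$ is irrational. So we can choose nonempty open arcs $J_0\supset J_1\supset\cdots$ such that $n\vartheta\notin J_l$ for $n\le l$, and $J_l\cap(J_l+n\vartheta)=\emptyset$ for $1\le n\le l$. Let
\[
B_l=\{n\in\omega:n\vartheta\in J_l\}.
\]
These sets are decreasing, the elements of $B_l$ are greater than $l$, and any two of them differ by more than $l$. The arcs $J_l-r\vartheta$, for $r\in R^*$, cover the circle. By compactness a finite $P_l\subset R^*$ suffices for this. Then every translate of $P_l$ meets $B_l$.

For $f\in{}^\omega\omega$ put
\[
A(f)=\bigcup_{l\in\omega}\{n\in B_l:n<f(l)\}.
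\]
For each $l$ the set $A(f)\setminus B_l$ is finite, so $A(f)$ is thin. For a profile $R$ and $l\in\omega$ choose a translate $Q$ of $P_l$ inside $R$, and let $g_R(l)=l+\max Q$. If $m\le l$ and $f(l)>g_R(l)$, then $m+Q$ lies below $f(l)$ and meets $B_l$. In this case $m+R$ contains an element of $A(f)$ which is greater than $l$. Therefore
\begin{equation}\label{catch}
\text{if $f(l)>g_R(l)$ for infinitely many $l$, then $A(f)$ catches $R$.}
\end{equation}

First assume that every subset of ${}^\omega\omega$ of size less than $\kappa$ is bounded modulo finite. List ${}^\omega\omega$ as $\langle g_\nu:\nu<\kappa\rangle$, and choose $f_\gamma$ which is eventually strictly above $g_\nu$ for each $\nu<\gamma$. By (\ref{catch}), the sets $A_\gamma=A(f_\gamma)$ are as required.

Otherwise let $\mathcal G\subset{}^\omega\omega$ be unbounded and of size less than $\kappa$. Suppose that for each $f\in\mathcal G$ some profile $R_f$ is not caught by $A(f)$. By Lemma \ref{directed} there is a profile $R$ with $R\preceq R_f$ for all $f\in\mathcal G$. By (\ref{catch}) there is $f\in\mathcal G$ such that $A(f)$ catches $R$. Then $A(f)$ catches $R_f$, a contradiction. So a single $A(f)$ catches all profiles, and we let $A_\gamma=A(f)$ for all $\gamma$.
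\end{proof}

Fix a sequence as in Lemma \ref{thin}.

\begin{defn}
Let $\gamma<\kappa$, $\xi\le\beta<\kappa^+$, and let $\beta_0>\dots>\beta_n$ be the walk from $\beta$ to $\xi$. Define $t_\gamma(\xi,\beta)=d(\beta_i)$, where $i<n$ is least such that $n-i\in A_\gamma$. If there is no such $i$, let $t_\gamma(\xi,\beta)=0$.
\end{defn}

The value $t_\gamma(\xi,\beta)$ depends only on $\gamma$ and $w(\xi,\beta)$.

\begin{prop}\label{countable}
Assume $\mathcal A$ is an $n$-family in $\kappa^+$ and $j<\kappa$. There are $\lambda<\kappa^+$ and $\gamma^*<\kappa$ such that for every $\varepsilon<\kappa^+$ there is a countable $\mathcal F\subset\mathcal A$ for which the following hold.
\begin{enumerate}
\item All entries of the tuples in $\mathcal F$ are above $\varepsilon$.
\item For all $\xi\in(\lambda,\varepsilon]$ and $\gamma\in[\gamma^*,\kappa)$ there is $a\in\mathcal F$ such that $t_\gamma(\xi,a(k))=j$ for all $k<n$.
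\end{enumerate}
\end{prop}

\begin{proof}
For each $\delta\in S$ choose $a_\delta\in\mathcal A$ with all entries above $\delta$. There are a stationary $Z\subset S\cap d^{-1}\{j\}$, $\lambda_0<\kappa^+$ and $l\in\omega$ such that $\lambda(\delta,a_\delta(k))\le\lambda_0$ and $\rho_2(\delta,a_\delta(k))\le l$ for all $\delta\in Z$ and $k<n$. Let $R$ be a profile of $Z$, and let $\lambda\ge\lambda_0$ be as in Lemma \ref{uniform}. Choose $\gamma^*$ such that $A_\gamma$ catches $R$ for all $\gamma\ge\gamma^*$.

Given $\varepsilon$, take $F\subset Z\setminus(\varepsilon+1)$ from Lemma \ref{uniform} and let $\mathcal F=\{a_\delta:\delta\in F\}$. Then (1) holds. Let $\xi$ and $\gamma$ be as in (2). The set $\{\rho_2(\xi,\delta):\delta\in F\}$ is a translate of $R$, so it contains infinitely many elements of the thin set $A_\gamma$. Hence there is $\delta\in F$ such that $m=\rho_2(\xi,\delta)$ is in $A_\gamma$ and $A_\gamma\cap(m,m+l]=\emptyset$. For each $k<n$ the walk from $a_\delta(k)$ to $\xi$ passes through $\delta>\xi$, and every earlier point $\eta$ of this walk has $\rho_2(\xi,\eta)\in(m,m+l]$. So $t_\gamma(\xi,a_\delta(k))=d(\delta)=j$.
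\end{proof}

\section{Continuous Colorings and Entangled Orders}\label{tree}

We now attach to each $\beta<\kappa^+$ a branch which describes the ordinals up to $\beta$, fewer than $\kappa$ of them at a time. Fix surjections $e_\beta:\kappa\to\beta+1$ with $e_\beta(0)=\beta$. Also fix pairwise distinct $z_\beta\in{}^\kappa2$ with $z_\beta(0)=0$.

\begin{defn}
For $\beta<\kappa^+$, $D_\beta$ is the set of all nonzero $\gamma<\kappa$ such that
\[
e_\zeta[\gamma]=e_\beta[\gamma]\cap(\zeta+1)\quad\text{for all }\zeta\in e_\beta[\gamma].
\]
The function $\tau_\beta:\kappa^3\to\kappa$ is defined as follows. With $\zeta=e_\beta(i)$ and $\eta=e_\beta(j)$, the ordinal $\tau_\beta(i,j,k)$ codes, in a fixed one to one way,
\begin{itemize}
\item whether $\zeta\le\eta$, and if so the sequence $w(\zeta,\eta)$,
\item whether $e_\zeta(j)=e_\beta(k)$, and
\item the value $z_\zeta(j)$.
\end{itemize}
Let $b_\beta(\gamma)=\tau_\beta\rest\gamma^3$, where $\gamma^3$ is the Cartesian power. Let $T$ be the tree of all $b_\beta(\gamma)$, for $\beta<\kappa^+$ and $\gamma<\kappa$, ordered by inclusion. We write $\beta\sim_\gamma\beta'$ if $\gamma\in D_\beta$ and $b_\beta(\gamma)=b_{\beta'}(\gamma)$.
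\end{defn}

Since $\kappa^{<\kappa}=\kappa$, the tree $T$ has size $\kappa$. A nonzero $\gamma$ is in $D_\beta$ exactly when the following two conditions hold:
\begin{itemize}
\item for all $i,j<\gamma$ there is $k<\gamma$ with $e_{e_\beta(i)}(j)=e_\beta(k)$;
\item for all $i,k<\gamma$ with $e_\beta(k)\le e_\beta(i)$ there is $j<\gamma$ with $e_{e_\beta(i)}(j)=e_\beta(k)$.
\end{itemize}
Both are true with $\kappa$ in place of $\gamma$, so $D_\beta$ is a club in $\kappa$. They also show that $b_\beta(\gamma)$ determines $D_\beta\cap(\gamma+1)$. In particular $\sim_\gamma$ is an equivalence relation on $\{\beta:\gamma\in D_\beta\}$.

Suppose $\beta\ne\beta'$. The set of $\gamma$ with $\beta\sim_\gamma\beta'$ is a closed initial segment of $D_\beta$. It contains $1$, and it is bounded in $\kappa$ because $b_\beta(\gamma)$ determines $z_\beta\rest\gamma$. We denote its largest element by $\Delta(\beta,\beta')$. We also put $\Delta(\beta,\beta)=\kappa$.

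\begin{lem}\label{down}
Assume $\beta\sim_\gamma\beta'$. Then $\pi(e_\beta(i))=e_{\beta'}(i)$, for $i<\gamma$, defines an order isomorphism $\pi:e_\beta[\gamma]\to e_{\beta'}[\gamma]$. For all $\zeta\in e_\beta[\gamma]$,
\begin{enumerate}
\item $\pi(e_\zeta(j))=e_{\pi(\zeta)}(j)$ for all $j<\gamma$,
\item $w(\zeta,\beta)=w(\pi(\zeta),\beta')$, and
\item $\zeta\sim_\gamma\pi(\zeta)$.
\end{enumerate}
Moreover, $\Delta(\zeta,\pi(\zeta))\ge\Delta(\beta,\beta')$.
\end{lem}

\begin{proof}
By the first item coded in $\tau_\beta$, the map $\pi$ is a well defined order isomorphism which preserves $w$. Since $\pi(\beta)=\beta'$, we get (2). If $j<\gamma$ then $e_\zeta(j)=e_\beta(k)$ for some $k<\gamma$, and the second item gives $e_{\pi(\zeta)}(j)=e_{\beta'}(k)$. This is (1). By the third item, $z_\eta\rest\gamma=z_{\pi(\eta)}\rest\gamma$ for all $\eta\in e_\beta[\gamma]$. Thus $\pi$ carries $e_\zeta\rest\gamma$ to $e_{\pi(\zeta)}\rest\gamma$ and preserves all the information coded in $b_\zeta(\gamma)$. Hence $b_\zeta(\gamma)=b_{\pi(\zeta)}(\gamma)$. Also $\gamma\in D_\zeta$, because for $\eta\in e_\zeta[\gamma]$,
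\[
e_\eta[\gamma]=e_\beta[\gamma]\cap(\eta+1)=e_\zeta[\gamma]\cap(\eta+1).
\]
This proves (3). The last assertion is clear if $\beta=\beta'$. Otherwise apply (3) with $\Delta(\beta,\beta')$ in place of $\gamma$; the corresponding map extends $\pi$.
\end{proof}

For $\gamma\in D_\beta$ let $s_\gamma(\beta)=b_\beta(\mu)$, where $\mu$ is the least element of $D_\beta$ above $\gamma$. Since $b_\beta(\mu)$ determines $D_\beta\cap(\mu+1)$, whenever $\beta\sim_\gamma\beta'$ we have
\begin{equation}\label{next}
\Delta(\beta,\beta')=\gamma\iff s_\gamma(\beta)\ne s_\gamma(\beta').
\end{equation}

\begin{defn}
Assume $\beta\ne\beta'$, $\gamma=\Delta(\beta,\beta')$, and $\pi$ is as in Lemma \ref{down}. The \emph{root} of $(\beta,\beta')$ is the pair $(\xi,\pi(\xi))$, where $\xi$ is the least element of $e_\beta[\gamma]$ with $s_\gamma(\xi)\ne s_\gamma(\pi(\xi))$.
\end{defn}

The root exists, since $\beta$ itself satisfies this inequality. If $(\xi,\xi')$ is the root of $(\beta,\beta')$, then $(\xi',\xi)$ is the root of $(\beta',\beta)$.

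The next lemma is the comparison of branches described in the introduction. Let $\theta$ be a large regular cardinal.

\begin{lem}\label{models}
For every finite $Q\subset H_\theta$ there are elementary submodels $M,N$ of $H_\theta$ containing $Q$, with $M\cap\kappa\in\kappa$, and an isomorphism $h:M\to N$ fixing the elements of $Q$, for which the following holds. There are $\beta^*\in M\cap\kappa^+$, $\gamma\in[M\cap\kappa,\kappa)$ and ordinals $\xi\le\beta^*$ and $\xi'$ such that:
\begin{enumerate}
\item for all $\beta\in M\cap[\beta^*,\kappa^+)$, $\Delta(\beta,h(\beta))=\gamma$ and the root of $(\beta,h(\beta))$ is $(\xi,\xi')$;
\item $\lambda<\xi$ for all $\lambda\in Q\cap\kappa^+$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\kappa$, $\kappa^+$, $\langle e_\beta:\beta<\kappa^+\rangle$ and $\langle\tau_\beta:\beta<\kappa^+\rangle$ are in $Q$. For each $\alpha<\kappa^+$ choose $M_\alpha\prec H_\theta$ of size less than $\kappa$ with $Q\cup\{\alpha\}\subset M_\alpha$ and $M_\alpha\cap\kappa\in\kappa$. The structures $(M_\alpha,\in,\alpha,q)_{q\in Q}$ have at most $\kappa$ isomorphism types. So two of them, $M$ and $N$, are isomorphic by a map $h$ which fixes the elements of $Q$ and moves some ordinal below $\kappa^+$.

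Let $\gamma_0=M\cap\kappa$. As $h$ maps $\gamma_0$ onto the ordinal $N\cap\kappa$, it is the identity on $\gamma_0$. Let $\beta\in M\cap\kappa^+$. Then $\gamma_0\in D_\beta$, since $D_\beta$ is a club in $M$. The function $\tau_\beta$ maps $\gamma_0^3$ into $\gamma_0$, and applying $h$ we get $b_\beta(\gamma_0)=b_{h(\beta)}(\gamma_0)$. Therefore $\beta\sim_{\gamma_0}h(\beta)$. If $\zeta\le\beta$ is in $M$, then for some $i<\gamma_0$,
\begin{equation}\label{index}
\zeta=e_\beta(i)\quad\text{and}\quad h(\zeta)=e_{h(\beta)}(i).
\end{equation}
By Lemma \ref{down}, $\Delta(\zeta,h(\zeta))\ge\Delta(\beta,h(\beta))$.

So the function $\beta\mapsto\Delta(\beta,h(\beta))$ is non-increasing on $M\cap\kappa^+$. Let $\gamma$ be its least value, attained at $\beta^*$. Then $\gamma_0\le\gamma<\kappa$, and the value is $\gamma$ at all $\beta\ge\beta^*$. Let $(\xi,\xi')$ be the root of $(\beta^*,h(\beta^*))$.

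For $\beta\in M\cap[\beta^*,\kappa^+)$ let $\pi_\beta:e_\beta[\gamma]\to e_{h(\beta)}[\gamma]$ be the map of Lemma \ref{down}. By (\ref{index}) it agrees with $h$ on $M\cap(\beta+1)$. In particular $\pi_\beta(\beta^*)=h(\beta^*)$. The set $e_{\beta^*}[\gamma]$ is an initial segment of $e_\beta[\gamma]$, and by Lemma \ref{down}(1) the restriction of $\pi_\beta$ to it is $\pi_{\beta^*}$. So the two pairs have the same root, which proves (1).

If $\lambda\in Q\cap\kappa^+$ then $h(\lambda)=\lambda$. Hence $\lambda<\beta^*$ and $\pi_{\beta^*}(\lambda)=\lambda$. By Lemma \ref{down}(1), $\pi_{\beta^*}$ is the identity on $e_\lambda[\gamma]=e_{\beta^*}[\gamma]\cap(\lambda+1)$. It moves $\xi$, so $\xi>\lambda$.
\end{proof}

\begin{rmk}
The level $\gamma$ may be greater than $M\cap\kappa$, and then $\xi$ may be outside $M$. This is why the countable family in Proposition \ref{countable} has to be chosen before $\xi$ and $\gamma$.
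\end{rmk}

Let $\langle(\nu_j,\psi_j):j<\kappa\rangle$ list all pairs $(\nu,\psi)$ such that $\nu<\kappa$ and $\psi$ is a finite partial function from ${}^\nu2$ to $\kappa$.

\begin{defn}
For $\zeta\le\beta<\kappa^+$ and $\gamma<\kappa$, let $j=t_\gamma(\zeta,\beta)$ and put
\[
u_\gamma(\zeta,\beta)=
\begin{cases}
\psi_j(z_\beta\rest\nu_j)&\text{if $\nu_j\le\gamma$ and $z_\beta\rest\nu_j\in\dom(\psi_j)$,}\\
0&\text{otherwise.}
\end{cases}
\]
For $\beta\ne\beta'$ define $c(\beta,\beta')=u_\gamma(\xi,\beta)$, where $\gamma=\Delta(\beta,\beta')$ and $(\xi,\xi')$ is the root of $(\beta,\beta')$.
\end{defn}

If $\beta\sim_\gamma\beta'$ then $z_\beta\rest\gamma=z_{\beta'}\rest\gamma$. Together with Lemma \ref{down}(2) this gives
\begin{equation}\label{invariant}
u_\gamma(e_\beta(i),\beta)=u_\gamma(e_{\beta'}(i),\beta')\quad\text{for all }i<\gamma.
\end{equation}
In particular $c$ is symmetric.

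\begin{lem}\label{continuous}
For all $\beta\ne\beta'$ there is $\mu<\kappa$ such that if $b_\alpha(\mu)=b_\beta(\mu)$ and $b_{\alpha'}(\mu)=b_{\beta'}(\mu)$, then $\alpha\ne\alpha'$ and $c(\alpha,\alpha')=c(\beta,\beta')$.
\end{lem}

\begin{proof}
Let $\gamma=\Delta(\beta,\beta')$ and take $\mu\in D_\beta\cap D_{\beta'}$ above $\gamma$. For $\alpha,\alpha'$ as in the statement, the four ordinals $\alpha,\beta,\alpha',\beta'$ are $\sim_\gamma$-equivalent. Both $\Delta(\alpha,\beta)$ and $\Delta(\alpha',\beta')$ are greater than $\gamma$. By Lemma \ref{down} and (\ref{next}), for all $i<\gamma$,
\[
s_\gamma(e_\alpha(i))=s_\gamma(e_\beta(i))\quad\text{and}\quad s_\gamma(e_{\alpha'}(i))=s_\gamma(e_{\beta'}(i)).
\]
The case $i=0$ shows that $\Delta(\alpha,\alpha')=\gamma$. Let $(e_\beta(i),e_{\beta'}(i))$, with $i<\gamma$, be the root of $(\beta,\beta')$. The maps of Lemma \ref{down} preserve order, so the displayed equations imply that $(e_\alpha(i),e_{\alpha'}(i))$ is the root of $(\alpha,\alpha')$. Now apply (\ref{invariant}) to $\alpha$ and $\beta$.
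\end{proof}

\begin{prop}\label{patterns}
Assume $\mathcal A$ is an $n$-family in $\kappa^+$ and $v\in{}^n\kappa$. There are distinct $a,a'\in\mathcal A$ and ordinals $\gamma<\kappa$, $\xi$, $\xi'$ such that for all $k<n$,
\begin{enumerate}
\item $\Delta(a(k),a'(k))=\gamma$ and the root of $(a(k),a'(k))$ is $(\xi,\xi')$, and
\item $c(a(k),a'(k))=v(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
By shrinking $\mathcal A$ we may assume that there are $\nu<\kappa$ and distinct $y_0,\dots,y_{n-1}\in{}^\nu2$ such that $z_{a(k)}\rest\nu=y_k$ for all $a\in\mathcal A$ and $k<n$. Choose $j$ with $\nu_j=\nu$ and $\psi_j(y_k)=v(k)$ for all $k<n$. Let $\lambda$ and $\gamma^*$ be given by Proposition \ref{countable} for $\mathcal A$ and $j$. Apply Lemma \ref{models} to
\[
Q=\{\mathcal A,\ j,\ \nu,\ \lambda,\ \gamma^*,\ \langle t_\mu:\mu<\kappa\rangle\}
\]
and obtain $M,N,h,\beta^*,\gamma,\xi,\xi'$. Then $\lambda<\xi\le\beta^*$, and both $\nu$ and $\gamma^*$ are below $M\cap\kappa\le\gamma$.

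By elementarity there is $\mathcal F\in M$ which satisfies Proposition \ref{countable} for $\varepsilon=\beta^*$. Since $\mathcal F$ is countable, $\mathcal F\subset M$. So there is $a\in\mathcal A\cap M$, with all entries above $\beta^*$, such that $t_\gamma(\xi,a(k))=j$ for all $k<n$. Let $a'=h(a)$. Then $a'\in h(\mathcal A)=\mathcal A$ and $a'(k)=h(a(k))$. Lemma \ref{models} gives (1), and in particular $a\ne a'$. Finally,
\[
c(a(k),a'(k))=u_\gamma(\xi,a(k))=\psi_j(y_k)=v(k).\qedhere
\]
\end{proof}

To obtain a linear order, fix any linear ordering $<^*$ of the set $T$.

\begin{defn}
Assume $\beta\ne\beta'$, $\gamma=\Delta(\beta,\beta')$, and $(\xi,\xi')$ is the root of $(\beta,\beta')$. We let $\beta\lhd\beta'$ if either
\begin{itemize}
\item $c(\beta,\beta')=0$ and $s_\gamma(\xi)<^*s_\gamma(\xi')$, or
\item $c(\beta,\beta')\ne0$ and $s_\gamma(\xi')<^*s_\gamma(\xi)$.
\end{itemize}
\end{defn}

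\begin{lem}\label{order}
The relation $\lhd$ is a linear order on $\kappa^+$, and it embeds into the lexicographic order on ${}^\kappa2$.
\end{lem}

\begin{proof}
Consider the tree $U=\{b_\beta(\gamma):\beta<\kappa^+,\ \gamma\in D_\beta\}$. Each $\beta$ determines a branch of $U$. The branches of distinct $\beta,\beta'$ have a last common node, which is $b_\beta(\Delta(\beta,\beta'))$.

Fix $x\in U$ with domain $\gamma^3$, and let $E_x=\{\beta:b_\beta(\gamma)=x\}$. The immediate successors of $x$ in $U$ are the nodes $s_\gamma(\beta)$ for $\beta\in E_x$. For $\beta\in E_x$ let $\langle\zeta^\beta_i:i<\sigma\rangle$ be the increasing enumeration of $e_\beta[\gamma]$, and put
\[
\bar s(\beta)=\langle s_\gamma(\zeta^\beta_i):i<\sigma\rangle .
\]
By Lemma \ref{down} and (\ref{invariant}), neither $\sigma$ nor the set $I_x=\{i<\sigma:u_\gamma(\zeta_i^\beta,\beta)\ne0\}$ depends on $\beta\in E_x$. If $s_\gamma(\beta)=s_\gamma(\beta')$ then $\bar s(\beta)=\bar s(\beta')$, by Lemma \ref{down} and (\ref{next}). The converse holds because $s_\gamma(\beta)$ is the last entry of $\bar s(\beta)$. So we may identify the immediate successors of $x$ with the sequences $\bar s(\beta)$. Order these sequences lexicographically, using the reverse of $<^*$ on the coordinates in $I_x$ and $<^*$ on the others.

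We have linearly ordered the immediate successors of each node of $U$. By the definition of the root, the resulting lexicographic order on the branches is exactly $\lhd$. Hence $\lhd$ is a linear order in which each $E_x$ is convex.

Let $\langle H_i:i<\kappa\rangle$ list the $\lhd$-upward closures of the sets $E_x$. If $\beta\lhd\beta'$, some $E_x$ contains $\beta'$ but not $\beta$. By convexity the same is true of its upward closure. So the map which sends $\beta$ to the characteristic function of $\{i<\kappa:\beta\in H_i\}$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify the set $T$ with $\kappa$. The functions $b_\beta$ become pairwise distinct elements of ${}^\kappa\kappa$. Let $X=\{b_\beta:\beta<\kappa^+\}$ and give $\{b_\beta,b_{\beta'}\}$ the color $c(\beta,\beta')$. This coloring is continuous by Lemma \ref{continuous}, and it satisfies (1) by Proposition \ref{patterns}.

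For (2), by Lemma \ref{order} it is enough to see that $(\kappa^+,\lhd)$ is entangled. Given an $n$-family $\mathcal A$ and $v\in{}^n2$, take $a,a',\gamma,\xi,\xi'$ from Proposition \ref{patterns}. Exchanging $a$ and $a'$ exchanges $\xi$ and $\xi'$ and preserves the colors. So we may assume $s_\gamma(\xi)<^*s_\gamma(\xi')$. Then for all $k<n$, $a(k)\lhd a'(k)$ iff $v(k)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{axioms}]
Let $X$ and $c$ be as in Theorem \ref{main}. The pairs of color $0$ form an open graph on $X$. By the case $n=1$, it has no complete subgraph and no independent set of size $\kappa^+$. Since $|X|=\kappa^+$, this refutes $\OCA({}^\kappa\kappa)$.

Let $L\subset{}^\kappa2$ be entangled and of size $\kappa^+$. Two disjoint subsets of $L$ of size $\kappa^+$ are never isomorphic, since the graph of an isomorphism would be a $2$-family which omits the pattern $\langle0,1\rangle$. Partition $L$ into sets $L_\nu$, $\nu<\kappa^+$, each of size $\kappa^+$. For $s\in{}^{<\kappa}2$ and $x\in{}^\kappa2$, let $\iota_s(x)$ be $s$ followed by the blocks $\langle x(i),0,1\rangle$, $i<\kappa$. Each $\iota_s$ is an order embedding, and none of its values is eventually constant. For nonempty $I\subset\kappa^+$ let
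\[
X_I=\bigcup_{s\in{}^{<\kappa}2}\iota_s\Big[\bigcup_{\nu\in I}L_\nu\Big].
\]
This set is $\kappa^+$-dense. If $L_\nu$ embeds into $X_I$, then $\kappa^+$ many of its points are sent into a single one of the $\kappa$ copies of $\bigcup_{\mu\in I}L_\mu$, and therefore $\nu\in I$. So $X_I$ embeds into $X_J$ only if $I\subset J$. It remains to take $2^{\kappa^+}$ subsets of $\kappa^+$ which are pairwise incomparable under inclusion.
\end{proof}

\section{Concluding remarks}\label{remarks}

The corollary does not depend on the exact form of the two axioms. Our graph is clopen and has no homogeneous set of size $\kappa^+$, so the analogue of the coloring axiom of \cite{ARS} fails too. In Baumgartner's axiom one can replace ${}^\kappa2$ by any dense linear order of density $\kappa$ which has a copy of ${}^\kappa2$ in each interval. An example is the completion of the saturated dense order of size $\kappa$. The proof is the same, with the maps $\iota_s$ replaced by embeddings into $\kappa$ many basic intervals.

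The situation changes if, as in \cite{LR}, one asks for an isomorphism only on a club of levels. The next proposition is a direct adaptation of the forcing of that paper, and we include it for comparison. We use the following theorem of Baumgartner \cite{Ba83}. It is consistent with $\CH$ that for every countably closed $\aleph_1$-linked poset in which compatible conditions have greatest lower bounds, any $\aleph_2$ dense sets are met by a filter.

\begin{prop}
The following is consistent with $\CH$. For all $\aleph_2$-dense $X,Y\subset{}^{\omega_1}\omega_1$ there are a bijection $\phi:X\to Y$ and a club $C\subset\omega_1$ such that for all $x,x'\in X$ and $\alpha\in C$,
\begin{equation}\label{club}
x\rest\alpha=x'\rest\alpha\iff\phi(x)\rest\alpha=\phi(x')\rest\alpha.
\end{equation}
\end{prop}

\begin{proof}
Work in Baumgartner's model. Partition $X$ and $Y$ into dense sets $X_\nu$ and $Y_\nu$, $\nu<\omega_2$, each of size $\aleph_1$. These blocks take the place of the fast club of \cite{LR}. A condition is a pair $p=(C_p,\phi_p)$ such that:
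\begin{itemize}
\item $C_p\subset\omega_1$ is countable and closed, with a maximum $\alpha_p$;
\item $\phi_p$ is a countable partial injection from $X$ to $Y$ which sends points of $X_\nu$ into $Y_\nu$ and satisfies (\ref{club}) for $\alpha\in C_p$.
\end{itemize}
A stronger condition end extends $C_p$ and extends $\phi_p$. A decreasing $\omega$-sequence has a lower bound, obtained by taking unions and adding the supremum of the $\alpha_p$. The coordinatewise union of two compatible conditions is their greatest lower bound.

View $\phi_p$ as the countable partial function on $\omega_2$ which sends $\nu$ to $\phi_p\rest X_\nu$ when this is nonempty. By $\CH$ each coordinate has $\aleph_1$ possible values. By \cite{EK} there are $\aleph_1$ total functions such that each of these partial functions is contained in one of them. Two conditions are compatible if they are contained in the same total function, have the same $C_p$, and have the same set $\{(x\rest\alpha_p,\phi_p(x)\rest\alpha_p):x\in\dom(\phi_p)\}$. So the poset is $\aleph_1$-linked.

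Any large enough countable ordinal can be added to $C_p$. Suppose $x\in X_\nu\setminus\dom(\phi_p)$. Let $s$ be the union of all $\phi_p(x')\rest\alpha$ such that $x'\in\dom(\phi_p)$, $\alpha\in C_p$ and $x'\rest\alpha=x\rest\alpha$. By (\ref{club}), $s$ is a sequence of some countable length $\sigma$. Choose $y\in Y_\nu$ which extends $s$ and differs at $\sigma$ from all members of the range of $\phi_p$. We claim that $(x,y)$ can be added to $\phi_p$. The forward implication in (\ref{club}) holds by the choice of $s$. Conversely, suppose $\alpha\in C_p$ and $y\rest\alpha=\phi_p(x')\rest\alpha$. Then $\alpha\le\sigma$. For each pair $(x'',\alpha')$ used to form $s$, (\ref{club}) shows that $x'$, $x''$ and $x$ agree below $\min(\alpha,\alpha')$. These $\alpha'$ have supremum $\sigma$, so $x'\rest\alpha=x\rest\alpha$.

By symmetry any point of $Y$ can be added to the range. A filter which meets the corresponding $\aleph_2$ dense sets gives $\phi$ and $C$.
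\end{proof}

In this model all $\aleph_2$-dense subsets of ${}^{\omega_1}\omega_1$ are homeomorphic, although by Corollary \ref{axioms} the order version of Baumgartner's axiom fails there.

Finally, our construction uses the fact that each ordinal below $\kappa^+$ has size at most $\kappa$, and it does not apply to larger sets. We do not know whether it is consistent with $\CH$ and $2^{\aleph_1}>\aleph_3$ that every continuous $2$-coloring of the pairs from a subset of ${}^{\omega_1}\omega_1$ of size $\aleph_3$ has a homogeneous set of size $\aleph_3$.

\end{document}
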